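\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[numbers]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{\mathrm d}

\begin{document}
\title{Copy Complexity of Quantum State Learning\\ under Relative-Entropy Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum state tomography is understood up to constants in trace distance and
fidelity, but not for losses that place the estimate inside a logarithm or an
inverse. We determine the optimal number of copies, up to universal constants,
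for all sandwiched R\'enyi divergences of order at least one, all
Petz--R\'enyi divergences of order between one and two, and all monotone
$\chi^2$-divergences. For states of rank $r$ in dimension $d$, accuracy $\eps$
costs $\Theta(\frac{rd}{\eps}\log\frac d{r\eps})$ copies in relative entropy,
$\Theta(r^{1/2}d^{3/2}/\eps)$ in Bures $\chi^2$-divergence, and
$\Theta(d^2/\eps^2)$ in Belavkin--Staszewski entropy. A single estimator
attains all these rates by adding a multiple of the identity that dominates the
estimation noise. The lower bounds follow from an add-one law obeyed by every
measurement. Finally, we show that testing whether a $d\times d$ bipartite
state has mutual information zero or at least $\eps$ takes
$\Theta((d^2+\log(1/\eps))/\eps)$ copies. These results answer four questions
of Flammia and O'Donnell.
\end{abstract}

\tableofcontents

\section{Introduction}

State tomography asks for a classical description $\sigma$ of an unknown
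quantum state $\rho$, given $n$ copies of it. For states of rank $r$ in
dimension $d$, a long line of work has shown that $\Theta(rd/\eps)$ copies are
necessary and sufficient for infidelity
$\eps$~\citep{HHJWY,OW16,Yuen,PSW25,PSTW25}.

Fidelity is too weak for many uses of the estimate. The overhead of compressing
$\rho$ with a code designed for $\sigma$ is a relative entropy, and tests that
compare $\rho$ with a learned hypothesis need a $\chi^2$ guarantee. Both losses
blow up when $\sigma$ is too small in a direction that $\rho$ occupies. For
distributions on $d$ points this costs nothing, since Laplace's add-one rule
has $\chi^2$ risk at most $(d-1)/(n+1)$~\citep{KOPS}. For quantum states the
eigenbasis is uncertain too, and a slight rotation moves weight from large
eigenvalues onto small ones.

Flammia and O'Donnell~\citep{FO} proved that $\tilde O(rd/\eps)$ copies suffice
for relative entropy and $\tilde O(r^{1/2}d^{3/2}/\eps)$ for Bures
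$\chi^2$-divergence. They deduced that $\tilde O(d^{5/2}/\eps)$ copies suffice
to test mutual information. Among the problems they left open are the following
four. Can the logarithms be removed for relative entropy? Is
$r^{1/2}d^{3/2}/\eps$ necessary for Bures $\chi^2$? What happens for the larger
quantum $\chi^2$-divergences and relative entropies? Can mutual information be
tested with $\tilde O(d^2/\eps)$ copies? All four are instances of one
question:
\begin{center}
\textit{How many copies does it cost to control an estimated quantum state\\
that appears in a denominator?}
\end{center}

Our starting point is the blanket method of Luo, Chada, Zhang and
Yu~\citep{LCZY}, developed for score estimation in diffusion models. They add
to a kernel estimate a fixed density, weighted so that it dominates every
sample kernel pointwise. An add-one inequality then bounds the order-two
R\'enyi divergence. We replace pointwise domination by domination in the
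positive semidefinite order, which survives inversion and tensor products. We
also use the add-one mechanism in the opposite direction, to prove lower
bounds. Our contributions are as follows.

\begin{itemize}
\item \textbf{Relative entropy and R\'enyi divergences.}
For the sandwiched divergence of order $1/(1-\beta)$ and the Petz divergence of
order $1+\beta$, the optimal number of copies is of order
\[
\frac{rd}{\eps}\int_1^{d/(r\eps)}t^{\beta-1}\,\rmd t,
\]
uniformly in $\beta\in[0,1]$. The case $\beta=0$ shows that relative entropy
requires a logarithmic factor, and identifies it.

\item \textbf{All monotone $\chi^2$-divergences.}
We give one formula for the optimal number of copies in terms of the mean that
defines the divergence. It includes the lower bound
$\Omega(r^{1/2}d^{3/2}/\eps)$ for Bures $\chi^2$.

\item \textbf{An add-one law for measurements.}
Under a natural prior, the posterior of any measurement gives every amplitude
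of the state one pseudo-count. All our tomography lower bounds follow from
this fact, without packings.

\item \textbf{Mutual information testing.}
The optimal number of copies is $\Theta((d^2+\log(1/\eps))/\eps)$. The
logarithm is multiplicative for learning but only additive for testing.
\end{itemize}
Throughout, measurements may act jointly on all copies. The proofs are given in
the appendices.

\paragraph{Additional Related Work.}
Our measurement is that of Pelecanos, Spilecki, Tang and
Wright~\citep{PSTW25}, who combine random purification~\citep{TWZ,GML} with
Hayashi's pure-state measurement~\citep{Hayashi}. The same authors later proved
a relative-error guarantee for tomography and derived improved $\chi^2$
tomography from it~\citep{PSTW26}. Proposition~\ref{prop:domination} is a
guarantee of this kind, and we claim neither it nor the Bures $\chi^2$ upper
bound as new. Combining the conversion inequality of~\citep{FO} with optimal
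fidelity tomography gives $O(\frac{rd}\eps\log\frac d\eps)$ copies for relative
entropy. We sharpen this bound and prove the matching lower bound.

Keeping an estimate away from the boundary is an old device in
tomography~\citep{BK,FO}. Ferrie and Blume-Kohout~\citep{FBK} observed that
boundary states slow the relative-entropy rate of nonadaptive measurements. For
pure states, the first-moment version of our add-one law is the known formula
for the posterior mean~\citep{Hayashi,Chiribella}. Our tester adapts the
$\chi^2$ observable of B\u adescu, O'Donnell and Wright~\citep{BOW}, and its
use of learned marginals as weights parallels classical flattening~\citep{DK}.
Claims of novelty are relative to the works cited here. We have not been able
to survey all recent preprints in this area.

\paragraph{Notation.}
We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_\alpha$ for the operator,
Frobenius and Schatten norms, $\langle X,Y\rangle=\tr X^*Y$, and $X\preceq Y$
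if $Y-X$ is positive semidefinite. The set of states on $\C^d$ of rank at most
$r$ is $\mathcal S_{d,r}$. A standard complex Gaussian has density
$\pi^{-1}e^{-|z|^2}$, and $\Gamma(a)$ denotes a gamma variable with shape $a$
and unit scale. The letters $c,C$ denote positive universal constants that may
change between lines, and $\asymp$ means equality up to such constants.

\section{Setting and Problem Formulation}

\subsection{Copy Complexity}

Fix $d\ge2$ and $1\le r\le d$. An estimator is a POVM on $(\C^d)^{\otimes n}$
whose outcome is a state $\sigma\succ0$. For a loss $\mathsf D$, let
$n^\star(\mathsf D;d,r,\eps)$ be the least $n$ for which some estimator
satisfies
\[
\Prob\bigl(\mathsf D(\rho\|\sigma)\le\eps\bigr)\ge\tfrac23
\qquad\text{for all }\rho\in\mathcal S_{d,r}.
\]
Allowing singular outputs would not change our results, because they have
infinite loss almost surely under the prior used in the lower bounds.

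\subsection{R\'enyi Divergences}

For $\beta\in(0,1]$ and $\alpha=1/(1-\beta)$, the sandwiched~\citep{MDSFT,WWY}
and Petz divergences are
\[
\widetilde D_\alpha(\rho\|\sigma)
=\frac1\beta\log\bigl\|\sigma^{-\beta/2}\rho\sigma^{-\beta/2}\bigr\|_\alpha,
\qquad
\overline D_{1+\beta}(\rho\|\sigma)
=\frac1\beta\log\tr\rho^{1+\beta}\sigma^{-\beta}.
\]
At $\beta=0$ both are defined as the relative entropy
$D(\rho\|\sigma)=\tr\rho(\log\rho-\log\sigma)$. Both are then continuous in
$\beta\in[0,1]$, and $\widetilde D_\infty$ is the max-relative entropy. The
Belavkin--Staszewski entropy is
$\widehat D(\rho\|\sigma)=\tr\rho\log(\rho^{1/2}\sigma^{-1}\rho^{1/2})$. We
will use the function
\[
L_\beta(y):=\int_1^yt^{\beta-1}\,\rmd t,
\qquad\text{which satisfies}\qquad
L_\beta(y)\ge\log y,\quad L_\beta(ay)=a^\beta L_\beta(y)+L_\beta(a).
\]

\subsection{Quantum $\chi^2$-Divergences}

A \emph{mean} is a function $m:(0,\infty)^2\to(0,\infty)$ that is symmetric,
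homogeneous of degree one and nondecreasing in each argument, with $m(1,1)=1$.
Put $f(t)=m(1,t)$. The definition gives
\begin{equation}\label{eq:mean}
\min(a,b)\le m(a,b)\le\max(a,b),\qquad f(at)\le\max(1,a)f(t).
\end{equation}
For $\tau\succ0$ with eigenvalues $\tau_i$, and entries taken in its
eigenbasis, define
\[
\|Y\|_{m,\tau}^2:=\sum_{i,j}\frac{|Y_{ij}|^2}{m(\tau_i,\tau_j)},
\qquad
\chi^2_m(\rho\|\sigma):=\|\rho-\sigma\|_{m,\sigma}^2 .
\]
This class contains every monotone quantum
$\chi^2$-divergence~\citep{Petz,TKRWV}. The arithmetic, logarithmic, geometric
and harmonic means give the Bures, Kubo--Mori, standard and maximal versions.

\section{The Intrinsic Cost of an Unknown Eigenbasis}

We first isolate two facts that do not refer to any particular estimator. One
converts domination into a divergence bound. The other shows that no
measurement can keep the state out of a subspace of its choosing.

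\subsection{A Comparison Principle}

\begin{proposition}\label{prop:comparison}
Let $A,B\in\C^{d\times r}$ have unit Frobenius norm, and let $\rho=AA^*$.
Suppose that $\tau\succ0$, $\delta>0$ and $X\ge1$ satisfy
\[
\|A-B\|_F^2\le\delta,\qquad BB^*\preceq\tau,\qquad \rho\preceq(1+\delta X)\tau .
\]
Then $\sigma=\tau/\tr\tau$ satisfies, for all $\beta\in[0,1]$ and
$\alpha=1/(1-\beta)$,
\[
\overline D_{1+\beta}(\rho\|\sigma)\le\widetilde D_\alpha(\rho\|\sigma)
\le\log\tr\tau+3\delta\bigl(1+L_\beta(X)\bigr).
\]
The first inequality holds for all states $\rho$ and $\sigma\succ0$.
\end{proposition}

The first term is the mass spent on the blanket. The second is a fidelity
error, magnified by a factor that decreases as the domination improves.

\subsection{An Add-One Law for Every Measurement}

\begin{proposition}\label{prop:addone}
Let $\rho=GG^*/\|G\|_F^2$, where $G\in\C^{d\times r}$ has independent standard
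complex Gaussian entries. Measure $\rho^{\otimes n}$ arbitrarily. Let $\Pi$ and
$\Pi'$ be orthogonal projectors that depend measurably on the outcome, with
$\Pi\Pi'=0$ and $\operatorname{rank}\Pi=k$. With probability at least $0.85$,
\begin{equation}\label{eq:addone}
\tr\Pi\rho\ge\frac{kr}{1200(n+rd)}
\qquad\text{and}\qquad
\|\Pi\rho\Pi'\|_F^2\ge\frac{k\,\tr\Pi'\rho}{1200(n+rd)} .
\end{equation}
\end{proposition}

The ratio $kr/(n+rd)$ is the probability that Laplace's rule, on an alphabet of
size $rd$, assigns to $kr$ unseen symbols. The second inequality shows that
this weight is accompanied by off-diagonal entries. These are what separate the
quantum divergences from one another.

\section{Finite-Sample Tomography}

\subsection{The Identity-Blanket Estimator}

Identify $\C^d\otimes\C^r$ with $\C^{d\times r}$, so that a purification of
$\rho$ is a matrix $A$ with $AA^*=\rho$. We use the random purification
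theorem~\citep{TWZ,PSTW25}: for all $n,d,r$ there is a channel that maps
$\rho^{\otimes n}$, for every $\rho\in\mathcal S_{d,r}$, to
$\E\,|A\rangle\langle A|^{\otimes n}$, where $A$ is a uniformly random
purification of $\rho$ in $\C^{d\times r}$.

Apply this channel, and then Hayashi's POVM
$\binom{n+rd-1}{n}|B\rangle\langle B|^{\otimes n}\,\rmd B$ on the symmetric
subspace, where $\rmd B$ is uniform on the unit sphere. For $\eta>0$, the
identity-blanket estimator is
\begin{equation}\label{eq:estimator}
\hat\rho:=BB^*,\qquad \sigma_\eta:=\frac{\hat\rho+\eta I}{1+d\eta}.
\end{equation}

\subsection{Finite-Sample Upper Bound}

The next proposition calibrates the blanket.

\begin{proposition}\label{prop:domination}
There is a universal $C_0$ with the following property. Let
$\gamma\in(0,1/2]$, and suppose that $\kappa:=C_0(d+\log(1/\gamma))/n\le1$.
With probability at least $1-\gamma$, there are $A,E\in\C^{d\times r}$ and
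$s\ge1$ such that
\begin{equation}\label{eq:noise}
AA^*=\rho,\quad sB=A+E,\quad \|E\|^2\le\kappa,\quad s^2\le1+r\kappa,\quad
\|A-B\|_F^2\le r\kappa .
\end{equation}
On this event, for all $\eta>0$,
\begin{equation}\label{eq:domination}
\rho\preceq\Bigl(1+r\kappa+\frac\kappa\eta\Bigr)(\hat\rho+\eta I),
\qquad \hat\rho\preceq2\rho+2\kappa I .
\end{equation}
\end{proposition}

Define the rates
\[
N_\beta:=\frac{rd}{\eps}\,L_\beta\Bigl(\frac d{r\eps}\Bigr),
\qquad
N_m:=\frac{rd}{\eps}\max\Bigl\{\sqrt{\frac dr},\ \frac1{f(r\eps/d)}\Bigr\}.
\]

\begin{theorem}\label{thm:upper}
Let $\rho\in\mathcal S_{d,r}$, $\eps\in(0,1/4]$, $\gamma\in(0,1/2]$ and
$\eta=\eps/(8d)$. Put $J=1+\log(1/\gamma)/d$. There is a universal $C$ such
that, with probability at least $1-\gamma$, the following hold for all
$\beta\in[0,1]$ and all means $m$.
\begin{enumerate}
\item[(i)] If $n\ge CJN_\beta$, then
$\overline D_{1+\beta}(\rho\|\sigma_\eta)\le
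\widetilde D_{1/(1-\beta)}(\rho\|\sigma_\eta)\le\eps$.
\item[(ii)] If $n\ge CJN_m$, then $\chi^2_m(\rho\|\sigma_\eta)\le\eps$.
\end{enumerate}
\end{theorem}

The estimator depends on the target accuracy but not on the loss. Changing the
loss changes only the number of copies after which the same blanket succeeds.

\subsection{Minimax Optimality}

\begin{theorem}\label{thm:minimax}
There is a universal $\eps_0>0$ such that, for all $d\ge2$, $1\le r\le d$,
$0<\eps\le\eps_0$, $\beta\in[0,1]$ and all means $m$,
\begin{gather*}
n^\star(\overline D_{1+\beta};d,r,\eps)\asymp
n^\star(\widetilde D_{1/(1-\beta)};d,r,\eps)\asymp N_\beta,\\
n^\star(\chi^2_m;d,r,\eps)\asymp N_m,
\qquad
n^\star(\widehat D;d,r,\eps)\asymp d^2/\eps^2 .
\end{gather*}
The implied constants are universal.
\end{theorem}

Table~\ref{tab:rates} lists the main cases. Its first row rules out an
$O(rd/\eps)$ algorithm for relative entropy. Its Bures row shows that the
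exponents in~\citep{FO} are optimal.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
Loss & Optimal number of copies\\
\midrule
Relative entropy & $(rd/\eps)\log(d/(r\eps))$\\
Sandwiched R\'enyi, fixed $\alpha>1$ & $(rd/\eps)\,(d/(r\eps))^{1-1/\alpha}$\\
Petz--R\'enyi, fixed $\alpha\in(1,2]$ & $(rd/\eps)\,(d/(r\eps))^{\alpha-1}$\\
Belavkin--Staszewski and max-relative entropy & $d^2/\eps^2$\\
Bures $\chi^2$ & $r^{1/2}d^{3/2}/\eps$\\
Kubo--Mori $\chi^2$ & $r^{1/2}d^{3/2}/\eps+(rd/\eps)\log(1/\eps)$\\
Standard $\chi^2$ & $r^{1/2}d^{3/2}/\eps^{3/2}$\\
Maximal $\chi^2$ & $d^2/\eps^2$\\
\bottomrule
\end{tabular}
\caption{Special cases of Theorem~\ref{thm:minimax}. In the two R\'enyi rows
the constants depend on $\alpha$.}
\label{tab:rates}
\end{table}

\paragraph{Relation to the classical rate.}
For commuting states all the $\chi^2$-divergences agree, and $O(d/\eps)$ samples
suffice. In the quantum problem the exponent of $1/\eps$ ranges from one to two
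according to the mean. For the largest divergences, knowing that the state is
pure saves only a constant factor.

\section{From Estimation to Testing}

For a state $\rho$ on $\C^d\otimes\C^d$ with marginals $\rho_1,\rho_2$, the
mutual information is $\mathcal I(\rho)=D(\rho\|\rho_1\otimes\rho_2)$. A tester
must accept when $\mathcal I(\rho)=0$ and reject when $\mathcal I(\rho)\ge\eps$,
each with probability at least $2/3$. Let $n^\star_{\rm MI}(d,\eps)$ be the
least number of copies that permits this.

\begin{theorem}\label{thm:mi}
There is a universal $\eps_0>0$ such that, for all $d\ge2$ and
$0<\eps\le\eps_0$,
\[
n^\star_{\rm MI}(d,\eps)\asymp\frac{d^2+\log(1/\eps)}{\eps}.
\]
\end{theorem}

By Theorem~\ref{thm:minimax}, learning even one marginal in relative entropy
costs $\Theta(d^2\eps^{-1}\log(1/\eps))$ copies, so the tester cannot afford
it. Instead it learns operators that dominate the two marginals. Their tensor
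product dominates $\rho_1\otimes\rho_2$, and it serves as the weight in a
two-sample test between $\rho$ and $\rho_1\otimes\rho_2$. We use the
logarithmic mean for this test. It is small enough to control relative entropy
and large enough to keep the variance bounded.

\section{Discussion}

The copy complexities above come from a balance between two constraints. An
accurate estimate of a low-rank state must have many eigenvalues of order at
most $\eps/d$. The add-one law forces the state to place weight of order
$rd/n$ on the corresponding eigenvectors. The loss determines the price of this
weight, and the identity blanket pays that price up to a constant.

Three questions remain. Our algorithms use joint measurements, and we do not
determine the rates for single-copy or product measurements. For subsystems of
very different dimensions, Theorem~\ref{thm:mi} applies with the larger
dimension, and the resulting upper bound need not be sharp. Finally, we have
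not optimized the constants or the dependence on the failure probability.

\appendix

\section{Proofs for Tomography Upper Bounds}

We prove the comparison principle, then the domination bound, and then combine
them. Throughout the appendices, $x:=d/(r\eps)$.

\subsection{Proof of Proposition~\ref{prop:comparison}}

We use the modular-operator form of the sandwiched divergence~\citep{BST} and
the quadratic variational bound behind Kosaki's formula~\citep{Kosaki}. By
continuity, assume $0<\beta<1$. For a state $\omega$ on $\C^r$, let
$\mathcal TY=\tau^{-1}Y\omega$. This is a positive semidefinite operator on
$\C^{d\times r}$, and
$\langle A,\mathcal T^\beta A\rangle=\tr(A^*\tau^{-\beta}A\,\omega^\beta)$.
Since $1/\beta$ is the exponent dual to $\alpha$,
\begin{equation}\label{eq:modular}
\widetilde D_\alpha(\rho\|\sigma)
=\log\tr\tau+\frac1\beta\log\sup_\omega\langle A,\mathcal T^\beta A\rangle .
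\end{equation}
The choice $\omega=A^*A$ gives $\overline D_{1+\beta}$. This proves the first
inequality, without using the hypotheses.

Now fix $\omega$. If $YY^*\preceq a\tau$, then
$\langle Y,\mathcal TY\rangle\le\|Y^*\tau^{-1}Y\|\le a$. Hence
$\langle B,\mathcal TB\rangle\le1$ and
$\langle A,\mathcal TA\rangle\le1+\delta X$. For $t>0$ and any $Y$,
\[
k(t):=\bigl\langle A,\mathcal T(\mathcal T+t)^{-1}A\bigr\rangle
\le\|A-Y\|_F^2+t^{-1}\langle Y,\mathcal TY\rangle,
\]
as one sees by minimizing the right side coordinatewise in an eigenbasis of
$\mathcal T$. Take first $Y=\frac t{1+t}B$, using
$\operatorname{Re}\langle A,B\rangle\ge1-\delta/2$, and then
$Y=\frac t{1+t}A$. This gives
\[
k(t)\le\frac1{1+t}+\delta\min\Bigl\{\frac t{1+t},\frac Xt\Bigr\}.
\]
For $y\ge0$ we have
$y^\beta=c_\beta\int_0^\infty\frac y{y+t}t^{\beta-1}\rmd t$, where
$c_\beta=\sin(\pi\beta)/\pi\le\min(\beta,1-\beta)$. Splitting the integral at
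$1$ and $X$,
\[
\langle A,\mathcal T^\beta A\rangle
\le1+c_\beta\delta\Bigl[1+L_\beta(X)+\frac{X^\beta}{1-\beta}\Bigr]
\le1+3\beta\delta\bigl(1+L_\beta(X)\bigr).
\]
The last step uses $c_\beta\le\beta$, $c_\beta\le2\beta(1-\beta)$ and
$X^\beta\le1+L_\beta(X)$. Substitute this into~\eqref{eq:modular} and use
$\log(1+u)\le u$. \qed

\subsection{Proof of Proposition~\ref{prop:domination}}

We need two standard estimates.

\begin{lemma}[Gaussian matrices]\label{lem:gaussian}
Let $G\in\C^{d\times r}$, $r\le d$, have independent standard complex Gaussian
entries. Then $\Prob(\|G\|^2>C(d+t))\le e^{-t}$ for all $t\ge0$. Moreover, there
is a universal $C_1\ge2$ such that $d\ge C_1r$ implies
$\Prob(\|G^*G/d-I\|>1/2)\le0.05$.
\end{lemma}

\begin{proof}
The unit sphere of $\C^r$ has a $1/4$-net with at most $9^{2r}$ points. For
Hermitian $H$, the norm $\|H\|$ is at most twice the maximum of $|u^*Hu|$ over
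the net. For each unit $u$, $\|Gu\|^2\sim\Gamma(d)$. Apply a union bound with
$\Prob(\Gamma(d)>t)\le2^de^{-t/2}$ and
$\Prob(|\Gamma(d)-d|>d/4)\le2e^{-cd}$.
\end{proof}

Condition on the random purification $A$. The outcome $B$ has density
proportional to $|\langle A,B\rangle|^{2n}$ on the sphere. It can therefore be
realized as $W/\|W\|_F$, where $W$ has density proportional to
$|\langle A,W\rangle|^{2n}e^{-\|W\|_F^2}$. Thus
\[
W=wA+G_\perp,\qquad |w|^2\sim\Gamma(n+1),\qquad
G_\perp=G-\langle A,G\rangle A,
\]
with $G$ as in Lemma~\ref{lem:gaussian}. Absorb the phase of $w$ into $A$, and
set $E=G_\perp/|w|$ and $s=\|W\|_F/|w|$. Then $sB=A+E$ and
$\langle A,E\rangle=0$.

We have $\|G_\perp\|\le\|G\|+|\langle A,G\rangle|$, with
$|\langle A,G\rangle|^2\sim\Gamma(1)$, and $\Prob(|w|^2<n/2)\le e^{-cn}$. Since
$n\ge C_0(d+\log(1/\gamma))$, a large enough $C_0$ gives $\|E\|^2\le\kappa$
with probability at least $1-\gamma$. On this event
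$s^2=1+\|E\|_F^2\le1+r\kappa$ and $\|A-B\|_F^2=2-2/s\le s^2-1$. This
proves~\eqref{eq:noise}.

For every vector $u$, the Cauchy--Schwarz inequality gives
\[
\|A^*u\|^2\le\bigl(s\|B^*u\|+\sqrt\kappa\|u\|\bigr)^2
\le(s^2+\kappa/\eta)\bigl(\|B^*u\|^2+\eta\|u\|^2\bigr).
\]
Likewise $\|B^*u\|^2\le\|(A+E)^*u\|^2\le2\|A^*u\|^2+2\kappa\|u\|^2$. These are
the two bounds in~\eqref{eq:domination}. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

Note that $x\ge4$, so both rates are at least $rd/\eps$. If either hypothesis
holds with $C$ large, then $r\kappa\le1$. Work on the event of
Proposition~\ref{prop:domination}, and put $\tau=\hat\rho+\eta I$.

\paragraph{Step 1: R\'enyi divergences.}
Proposition~\ref{prop:comparison} applies with $\delta=r\kappa$ and
$X=1+1/(r\eta)\le9x$. Since $L_\beta(9x)\le9L_\beta(x)+8$ and $L_\beta(x)\ge1$,
\[
\widetilde D_{1/(1-\beta)}(\rho\|\sigma_\eta)\le d\eta+54\,r\kappa L_\beta(x).
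\]
Here $d\eta=\eps/8$, and $r\kappa L_\beta(x)=C_0\eps JN_\beta/n$. This
proves (i).

\paragraph{Step 2: $\chi^2$-divergences.}
Work in an eigenbasis of $\hat\rho$, with eigenvalues $\lambda_i$, of which at
most $r$ are nonzero. From $A=sB-E$,
\[
\rho-\sigma_\eta=(\hat\rho-\sigma_\eta)+(s^2-1)\hat\rho-s(BE^*+EB^*)+EE^* .
\]
The first term is diagonal, and
\[
\|\hat\rho-\sigma_\eta\|_{m,\sigma_\eta}^2
=(1+d\eta)\sum_i\frac{\lambda_i^2}{\lambda_i+\eta}-1\le d\eta .
\]
For the other terms, use
$\|\cdot\|_{m,\sigma_\eta}^2\le2\|\cdot\|_{m,\tau}^2$. We have
\[
\|(s^2-1)\hat\rho\|_{m,\tau}^2\le(r\kappa)^2,
\qquad
\|EE^*\|_{m,\tau}^2\le\|EE^*\|_F^2/\eta\le r\kappa^2/\eta .
\]
Row $i$ of $BE^*$ has squared norm at most $\kappa\lambda_i$. For
$\lambda_i>0$, we have $m(\tau_i,\tau_j)\ge\lambda_if(\eta/\lambda_i)$, and
\eqref{eq:mean} gives $f(r\eta)\le(1+r\lambda_i)f(\eta/\lambda_i)$. Therefore
\[
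\|EB^*\|_{m,\tau}^2=\|BE^*\|_{m,\tau}^2
\le\kappa\sum_{i:\lambda_i>0}\frac{1+r\lambda_i}{f(r\eta)}
\le\frac{2r\kappa}{f(r\eta)} .
\]
Now use $s^2\le2$, $r\kappa\le1$, and $f(1/x)/8\le f(r\eta)\le1$. The triangle
inequality yields
\[
\chi^2_m(\rho\|\sigma_\eta)\le\frac\eps4
+C\Bigl(\frac{r\kappa}{f(1/x)}+\frac{(r\kappa)^2d}{r\eps}\Bigr).
\]
The hypothesis of (ii) makes $r\kappa$ at most a small constant times
$\eps\min\{f(1/x),\sqrt{r/d}\}$. The right side is then at most $\eps$. \qed

\section{Proofs for Tomography Lower Bounds}

\subsection{Proof of Proposition~\ref{prop:addone}}

Call a law on $\C^q$ \emph{tilted} if its density is proportional to
$\sum_l|p_l(w)|^2e^{-\|w\|^2}$ for finitely many holomorphic polynomials $p_l$,
not all zero. This property is preserved by unitary changes of coordinates. It
is also preserved, almost surely, by conditioning on some of the coordinates.

\begin{lemma}[One pseudo-count per coordinate]\label{lem:tilted}
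If $w$ has a tilted law and $Q\succeq0$, then
$\Prob(w^*Qw<u\tr Q)\le eu$ for all $u>0$.
\end{lemma}

\begin{proof}
Assume that $Q\ne0$ is diagonal, with entries $Q_i$. Expand the $p_l$ in
monomials and integrate over the phases of the coordinates. All cross terms
vanish. The vector $(|w_i|^2)_i$ is therefore a mixture, over multi-indices
$(j_i)$ with $j_i\ge0$, of independent $\Gamma(j_i+1)$ variables. For $t>0$,
\[
\E e^{-tw^*Qw}\le\prod_i(1+tQ_i)^{-1}\le(1+t\tr Q)^{-1}.
\]
Apply Markov's inequality with $t=1/(u\tr Q)$.
\end{proof}

Draw $z\in\C^{d\times r}$ with density proportional to
$\|z\|_F^{2n}e^{-\|z\|_F^2}$. Its direction is uniform, so
$\rho=zz^*/\|z\|_F^2$ has the law in the proposition. Also
$\|z\|_F^2\sim\Gamma(n+rd)$.

In finite dimension any POVM can be written as $M_o\,\mu(\rmd o)$, with
$M_o\succeq0$ and $\mu$ its trace measure. Given the outcome $o$, the density
of $z$ is proportional to
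\[
\tr\bigl(M_o(zz^*)^{\otimes n}\bigr)e^{-\|z\|_F^2}
=\bigl\|M_o^{1/2}z^{\otimes n}\bigr\|_F^2\,e^{-\|z\|_F^2}.
\]
The entries of $M_o^{1/2}z^{\otimes n}$ are holomorphic polynomials in $z$, so
this posterior is tilted.

Condition on $o$ and on $(I-\Pi)z$, which determines $Y:=\Pi'z$. The remaining
$kr$ coordinates $Z:=\Pi z$ have a tilted law. The quadratic forms
$\|Z\|_F^2$ and $\|ZY^*\|_F^2$ have traces $kr$ and $k\|Y\|_F^2$. By
Lemma~\ref{lem:tilted}, outside an event of probability at most $2e/60<0.1$,
\[
\|Z\|_F^2\ge kr/60,\qquad \|ZY^*\|_F^2\ge k\|Y\|_F^2/60 .
\]
By Markov's inequality, $\|z\|_F^2\le20(n+rd)$ with probability at least
$0.95$. Finally,
\[
\tr\Pi\rho=\frac{\|Z\|_F^2}{\|z\|_F^2},\qquad
\tr\Pi'\rho=\frac{\|Y\|_F^2}{\|z\|_F^2},\qquad
\|\Pi\rho\Pi'\|_F^2=\frac{\|ZY^*\|_F^2}{\|z\|_F^4},
\]
and \eqref{eq:addone} follows. \qed

\subsection{Proof of Theorem~\ref{thm:minimax}}

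The upper bounds $N_\beta$ and $N_m$ follow from Theorem~\ref{thm:upper}. Since
$\overline D_{1+\beta}\le\widetilde D_{1/(1-\beta)}$, it suffices to prove the
lower bounds for $\overline D_{1+\beta}$ and $\chi^2_m$. We treat $\widehat D$
at the end.

\paragraph{Step 1: Reduction to a flat spectrum.}
Let $r'=\max\{1,\min(r,\lfloor d/C_1\rfloor)\}$, so that $r/(2C_1)\le r'\le r$.
Replacing $r$ by $r'$ shrinks the class of states and decreases $N_\beta$ and
$N_m$ by at most a factor $2C_1$. We may thus assume $r=1$ or $d\ge C_1r$. In
both cases $r\le d/2$.

Draw $\rho$ as in Proposition~\ref{prop:addone}. With probability at least
$0.95$,
\begin{equation}\label{eq:flat}
\text{all $r$ nonzero eigenvalues of $\rho$ lie in }[1/(3r),\,3/r].
\end{equation}
This is trivial for $r=1$, and follows from Lemma~\ref{lem:gaussian} otherwise.

Consider a successful estimator using $n$ copies. Choose measurably an
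eigenbasis $v_1,\dots,v_d$ of its output $\sigma$, with eigenvalues
$\sigma_1\le\dots\le\sigma_d$. Put $k=\lceil d/4\rceil$. Let $\Pi$ project onto
$v_1,\dots,v_k$, and let $\Pi'$ project onto those $v_i$ with $i>k$ and
$\sigma_i\le12/r$. Since $2/3>0.15+0.05$, there is a realization on which the
loss is at most $\eps$ and both \eqref{eq:addone} and \eqref{eq:flat} hold. Fix
it. With $\nu:=rd/(n+rd)$,
\begin{equation}\label{eq:leak}
\tr\Pi\rho\ge c\nu,\qquad \|\Pi\rho\Pi'\|_F^2\ge\frac{c\nu}r\tr\Pi'\rho .
\end{equation}
We will prove bounds of the form $\nu\le C\eps/H$ with $H\ge1$. For small
$\eps_0$, such a bound forces $\nu\le1/2$. Then $n\ge rd$ and
$\nu\ge rd/(2n)$, so $n\ge c\,rdH/\eps$.

Let $P_0$ project onto $\ker\rho$, which has dimension at least
$\lceil d/2\rceil$. By Ky Fan's principle,
$\tr P_0\sigma\ge\sum_{i\le\lceil d/2\rceil}\sigma_i\ge d\sigma_k/4$. Hence
\begin{equation}\label{eq:kernel}
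\tr P_0\sigma\le2\eps\quad\Longrightarrow\quad\sigma_k\le8\eps/d .
\end{equation}

\paragraph{Step 2: R\'enyi divergences.}
Following Nussbaum and Szko\l a~\citep{NS}, write
$\rho=\sum_{i\le d}p_iu_iu_i^*$ and $c_{ij}=|u_i^*v_j|^2$. The function
$\phi(y)=yL_\beta(y)-y+1$ is nonnegative because
$L_\beta(y)\ge\log y\ge1-1/y$, and it extends continuously with $\phi(0)=1$.
The matrix $(c_{ij})$ is doubly stochastic, so
\[
\sum_{i,j}c_{ij}\,\sigma_j\,\phi(p_i/\sigma_j)
=\frac{\exp(\beta\overline D_{1+\beta}(\rho\|\sigma))-1}{\beta}\le2\eps .
\]
For $\beta=0$ the middle expression is read as $D(\rho\|\sigma)$.

The terms with $p_i=0$ sum to $\tr P_0\sigma$, so \eqref{eq:kernel} applies.
For $p_i>0$ and $j\le k$, we then have $p_i/\sigma_j\ge x/24$, and thus
$\sigma_j\phi(p_i/\sigma_j)\ge p_i(L_\beta(x/24)-1)$. Summing these terms,
\[
\bigl(L_\beta(x/24)-1\bigr)\tr\Pi\rho\le2\eps .
\]
Now $L_\beta(x)\le24L_\beta(x/24)+23$ and $L_\beta(x)\ge\log(1/\eps)$. For small
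$\eps_0$, it follows that $L_\beta(x/24)-1\ge L_\beta(x)/48$. With
\eqref{eq:leak}, we obtain $\nu\le C\eps/L_\beta(x)$, and so $n\ge cN_\beta$.

\paragraph{Step 3: The diagonal block for $\chi^2_m$.}
By Cauchy--Schwarz and $m(a,b)\le a+b$,
\[
(\tr P_0\sigma)^2=\bigl(\tr P_0(\rho-\sigma)\bigr)^2
\le\eps\sum_{i,j}m(\sigma_i,\sigma_j)|(P_0)_{ij}|^2\le2\eps\tr P_0\sigma .
\]
So \eqref{eq:kernel} applies again, and $m(\sigma_i,\sigma_j)\le8\eps/d$ for
$i,j\le k$. Consequently,
\[
\|\Pi(\rho-\sigma)\Pi\|_F^2\le8\eps^2/d,\qquad
\|\Pi\sigma\Pi\|_F^2\le64\eps^2/d .
\]
The matrix $\Pi\rho\Pi$ has rank at most $r$, so
\begin{equation}\label{eq:block}
\tr\Pi\rho\le\sqrt r\,\|\Pi\rho\Pi\|_F\le12\,\eps\sqrt{r/d}.
\end{equation}
With \eqref{eq:leak}, this gives $\nu\le C\eps\sqrt{r/d}$.

\paragraph{Step 4: The off-diagonal block for $\chi^2_m$.}
Fewer than $r/12$ eigenvalues of $\sigma$ exceed $12/r$. By \eqref{eq:flat},
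their eigenvectors carry at most $1/4$ of the trace of $\rho$. By
\eqref{eq:block}, $\tr\Pi\rho\le1/4$ for small $\eps_0$. Hence
$\tr\Pi'\rho\ge1/2$.

On the block between $\Pi$ and $\Pi'$, the entries of $\sigma$ vanish and
$m(\sigma_i,\sigma_j)\le m(8\eps/d,12/r)\le(12/r)f(1/x)$. Therefore
\[
\eps\ge\frac{r}{12f(1/x)}\|\Pi\rho\Pi'\|_F^2\ge\frac{c\nu}{f(1/x)} .
\]
Since $f(1/x)\le1$, Steps 3 and 4 together give $n\ge cN_m$.

\paragraph{Step 5: Belavkin--Staszewski entropy.}
We have
$\widehat D(\rho\|\sigma)\le\log\|\rho^{1/2}\sigma^{-1}\rho^{1/2}\|
=\widetilde D_\infty(\rho\|\sigma)$, with equality when $\rho$ is pure. The
rate $N_\beta$ at $\beta=1$ is of order $d^2/\eps^2$ for every $r$. Use its
upper bound at rank $r$ and its lower bound at rank one. \qed

\section{Proofs for Mutual Information Testing}

In this appendix $m$ is the logarithmic mean,
$m(a,b)=(a-b)/(\log a-\log b)$, and $\|\cdot\|_\tau:=\|\cdot\|_{m,\tau}$. For
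$t=|\log(a/b)|$ we have $m(a,b)=\sqrt{ab}\,\sinh(t/2)/(t/2)$. It follows that
\begin{equation}\label{eq:logmean}
\sqrt{ab}\le m(a,b)\le\frac{a+b}2\le(1+t)\,m(a,b),
\qquad \frac{\sqrt{ab}}{m(a,b)}\le Ce^{-t/4}.
\end{equation}

\subsection{Auxiliary Estimates}

The first lemma collects standard properties of this norm.

\begin{lemma}[Kubo--Mori norm]\label{lem:km}
Let $\tau,\pi\succ0$, not necessarily of unit trace.
\begin{enumerate}
\item[(i)] If $\tau\preceq a\pi$, then $\|Y\|_\pi^2\le a\|Y\|_\tau^2$ for all
Hermitian $Y$.
\item[(ii)] If $0\preceq R\preceq\pi$, then $\|R\|_\pi^2\le\tr R$.
\item[(iii)] Every state $\rho$ satisfies
$\tr\rho(\log\rho-\log\pi)\le\|\rho-\pi\|_\pi^2+1-\tr\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of the matrix logarithm at $\pi$ is
$\mathcal L(Y)=\int_0^\infty(\pi+t)^{-1}Y(\pi+t)^{-1}\rmd t$. This map is
positive and self-adjoint, with $\mathcal L(\pi)=I$ and
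$\|Y\|_\pi^2=\tr Y\mathcal L(Y)$. Part (i) follows from homogeneity, because
inversion reverses order and $\tr(YPYP)$ is monotone in $P\succeq0$. Part (ii)
follows from $\mathcal L(R)\preceq I$. For (iii), assume by continuity that
$\rho\succ0$. Operator concavity gives
$\log\rho-\log\pi\preceq\mathcal L(\rho-\pi)$. Take the trace against
$\rho=(\rho-\pi)+\pi$.
\end{proof}

The second lemma is a two-sample version of the observable in~\citep{BOW}, with
the logarithmic mean in place of the arithmetic one.

\begin{lemma}[Weighted two-sample statistic]\label{lem:ustat}
Let $\tau\succ0$ on $\C^N$ be known, and set
$\Lambda=1+\log(\|\tau\|\,\|\tau^{-1}\|)$. There is a measurement on $n\ge2$
copies of each of two states $\rho,\rho'$ whose outcome $U$ has mean
$v:=\|\rho-\rho'\|_\tau^2$. If $\rho'\preceq\tau$ and $\tr\rho\tau^{-1}\le4N$,
then
\[
\Var U\le C\,\frac{(N+\Lambda)v}{n}+C\,\frac{N^2}{n^2}.
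\]
\end{lemma}

\begin{proof}
Work in an eigenbasis of $\tau$. Put $m_{ij}=m(\tau_i,\tau_j)$,
$\Delta=\rho-\rho'$, $\bar\rho=(\rho+\rho')/2$ and $K_{ij}=\Delta_{ij}/m_{ij}$.

\emph{Step 1: The observable.}
Prepare $n$ copies of the flagged state
$\xi=\frac12(\rho\otimes|0\rangle\langle0|+\rho'\otimes|1\rangle\langle1|)$.
On two copies of $\xi$, define
\[
h=4\,W\otimes Z\otimes Z,\qquad
W=\sum_{i,j}m_{ij}^{-1}|ij\rangle\langle ji|,
\]
where $Z=\operatorname{diag}(1,-1)$ acts on each flag. The operator $h$ is
Hermitian and symmetric in its two sites. Measure
$\binom n2^{-1}\sum_{a<b}h_{ab}$. Direct calculation gives
\[
\tr(\xi^{\otimes2}h)=v,\qquad
\tr_2\bigl[(I\otimes\xi)h\bigr]=2K\otimes Z,\qquad
\tr(\xi^{\otimes2}h^2)=16\sum_{i,j}\frac{\bar\rho_{ii}\bar\rho_{jj}}{m_{ij}^2}.
\]
In $\E U^2$, two disjoint pairs contribute $v^2$. Two pairs sharing one site
contribute $\tr\xi(2K\otimes Z)^2=4\tr\bar\rho K^2$, and there are
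$2(n-2)\binom n2$ such terms. Using $m_{ij}^2\ge\tau_i\tau_j$ for identical
pairs, we obtain
\begin{equation}\label{eq:variance}
\Var U\le\frac{16}n\tr\bar\rho K^2+\frac{64}{n^2}(\tr\bar\rho\tau^{-1})^2 .
\end{equation}
Since $\tr\rho'\tau^{-1}\le N$, the last term is at most $CN^2/n^2$.

\emph{Step 2: The first-order term.}
For integers $0\le q\le\log_2\Lambda$, let $K_q$ retain the entries of $K$ with
\[
2^q\le1+|\log(\tau_i/\tau_j)|<2^{q+1}.
\]
Each $K_q$ is Hermitian and $K=\sum_qK_q$. The numbers
$v_q=\sum_{i,j}m_{ij}|(K_q)_{ij}|^2$ sum to $v$. Because the Frobenius norm of
a positive matrix is at most its trace,
$\|\tau^{-1/2}\Delta\tau^{-1/2}\|_F\le5N$. Hence \eqref{eq:logmean} gives
\[
\tr\tau K_q^2\le2^{q+1}v_q,\qquad
\|K_q\|\le\|K_q\|_F\le CNe^{-2^q/4}.
\]
For Hermitian $Y$, Cauchy--Schwarz and $m_{ij}\le(\tau_i+\tau_j)/2$ give
$|\tr\Delta Y|\le(v\tr\tau Y^2)^{1/2}$. Apply this with $Y=K_q^2$, and use
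$\bar\rho\preceq\tau+\Delta/2$:
\[
\tr\bar\rho K_q^2
\le\tr\tau K_q^2+\|K_q\|\bigl(v\tr\tau K_q^2\bigr)^{1/2}
\le2^{q+1}v_q+CN2^{q/2}e^{-2^q/4}v .
\]
The triangle inequality for $Y\mapsto\|Y\bar\rho^{1/2}\|_F$ now yields
\[
(\tr\bar\rho K^2)^{1/2}
\le\sum_q(2^{q+1}v_q)^{1/2}+C\sqrt{Nv}
\le2\sqrt{\Lambda v}+C\sqrt{Nv}.
\]
Substituting into \eqref{eq:variance} completes the proof.
\end{proof}

\subsection{Proof of the Upper Bound in Theorem~\ref{thm:mi}}

Set
\[
N=d^2,\qquad \theta=\frac{\eps}{1500},\qquad \ell=\log\frac1\theta,\qquad
\zeta=\frac{\theta}{N\ell},\qquad
n=\Bigl\lceil C_2\frac{N+\ell}{\theta}\Bigr\rceil,
\]
where $C_2$ is a large universal constant. Write $\rho'=\rho_1\otimes\rho_2$.
One copy of $\rho'$ can be assembled from two copies of $\rho$. The tester uses
$6n$ copies in total, with fresh copies at each step.

\paragraph{Step 1: Dominating the marginals.}
Apply Proposition~\ref{prop:domination} to $n$ copies of each marginal, with
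$r=d$ and $\gamma=1/20$. For large $C_2$ we have $\kappa\le\theta/d$. The
tester forms
\[
\tau^{(i)}=3\Bigl(\hat\rho_i+\frac\theta dI\Bigr),\qquad
\tau=\tau^{(1)}\otimes\tau^{(2)}+\zeta I .
\]
For the analysis only, define
\[
\pi^{(i)}=\rho_i+\frac\theta dI,\qquad
\pi=\pi^{(1)}\otimes\pi^{(2)},\qquad \pi'=\pi+\zeta I .
\]
By \eqref{eq:domination} with $\eta=\theta/d$, with probability at least $0.9$
we have $\rho_i\preceq\tau^{(i)}\preceq9\pi^{(i)}$ for $i=1,2$. Taking tensor
products,
\begin{equation}\label{eq:sandwich}
\rho'\preceq\tau\preceq100\,\pi' .
\end{equation}
Condition on the outcomes of this step and assume \eqref{eq:sandwich}. Since
$\zeta I\preceq\tau\preceq37I$, we also have $\Lambda\le C(N+\ell)$.

\paragraph{Step 2: A linear test.}
Let $y=\tr\rho\tau^{-1}$. Measure the observable $\tau^{-1}$ on $n$ copies, and
reject if the sample mean exceeds $2N$. The sample mean has expectation $y$ and
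variance at most $y/(\zeta n)\le yN/C_2$. By Chebyshev's inequality, this step
rejects with probability at most $1/C_2$ if $y\le N$. It rejects with
probability at least $1-1/C_2$ if $y>4N$.

\paragraph{Step 3: A quadratic test.}
Measure the statistic $U$ of Lemma~\ref{lem:ustat}. Reject if $U>\theta/4$, and
accept otherwise. If $y\le4N$, then $\Var U\le(C/C_2)(\theta+v)^2$. For large
$C_2$, it follows that $|U-v|\le(\theta+v)/4$ with probability at least $0.95$.
On this event the step accepts if $v=0$ and rejects if $v>\theta$.

\paragraph{Step 4: Correctness.}
If $\mathcal I(\rho)=0$, then $\rho=\rho'$, so $y\le N$ and $v=0$. Taking
$C_2\ge20$, the tester accepts with probability at least $0.8$.

For soundness, it suffices to show that $y\le4N$ and $v\le\theta$ imply
$\mathcal I(\rho)<\eps$. Among product states, $\rho'$ minimizes
$D(\rho\|\cdot)$. Comparing with the product state $\pi/\tr\pi$,
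\begin{equation}\label{eq:misplit}
\mathcal I(\rho)\le\tr\rho(\log\rho-\log\pi')
+\tr\rho(\log\pi'-\log\pi)+\log\tr\pi .
\end{equation}
The last term equals $2\log(1+\theta)\le2\theta$. Next,
$0\preceq\pi'-\rho'\preceq\pi'$ and $\tr(\pi'-\rho')\le4\theta$. By
Lemma~\ref{lem:km} and \eqref{eq:sandwich}, the first term is at most
\[
2\|\rho-\rho'\|_{\pi'}^2+2\|\pi'-\rho'\|_{\pi'}^2\le200v+8\theta\le208\theta .
\]
For the middle term, every eigenvalue $p$ of $\pi$ is at least $\theta^2/N$, so
$u:=\zeta/p\le1/\theta$. Therefore
\[
\log(1+u)\le\bigl(1+\log(1+u)\bigr)\frac u{1+u}\le3\ell\,\frac{\zeta}{p+\zeta}.
\]
Since $\pi$ and $\pi'$ commute, this gives
\[
\log\pi'-\log\pi\preceq3\ell\zeta(\pi')^{-1}\preceq300\,\ell\zeta\,\tau^{-1}.
\]
The middle term is thus at most $300\ell\zeta y\le1200\theta$. Altogether,
$\mathcal I(\rho)\le1410\,\theta<\eps$.

Hence, if $\mathcal I(\rho)\ge\eps$, then either $y>4N$, or $y\le4N$ and
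$v>\theta$. In both cases the tester rejects with probability at least $0.8$.
\qed

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:mi}}

\paragraph{Step 1: The logarithmic term.}
Let $\delta=\eps/\log(1/\eps)$. Compare the product state
$|00\rangle\langle00|$ with
$(1-\delta)|00\rangle\langle00|+\delta|11\rangle\langle11|$. The second state
has mutual information at least $\delta\log(1/\delta)\ge\eps$. The trace
distance between $n$ copies of the two states is at most $n\delta$, so a tester
needs $n\ge\log(1/\eps)/(3\eps)$. This proves the theorem for $d<10$.

\paragraph{Step 2: The dimensional term.}
Let $d\ge10$. By restricting to subspaces, we may assume that $d$ is even. Put
$N=d^2$ and $\vartheta=2\sqrt\eps\le1$. Let $Y$ be a Haar-random conjugate of a
traceless $N\times N$ diagonal matrix with entries $\pm1$, and let
$\rho=(I+\vartheta Y)/N$. We use the theorem of O'Donnell and
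Wright~\citep{OW15} that distinguishing this ensemble from $I/N$ with advantage
$1/4$ requires $\Omega(N/\vartheta^2)$ copies.

By Pinsker's inequality and the bound of relative entropy by $\chi^2$,
\[
\mathcal I(\rho)=D(\rho\|I/N)-\sum_{i=1}^2D(\rho_i\|I/d)
\ge\frac{\vartheta^2}2-d\sum_{i=1}^2\|\rho_i-I/d\|_F^2 .
\]
The matrix $Y$ has squared Frobenius norm $N$ and is isotropic in the
$(N^2-1)$-dimensional space of traceless Hermitian matrices. Its projection
onto the $(N-1)$-dimensional subspace of traceless matrices $X\otimes I$ is
$d^{-1}(\tr_2Y)\otimes I$. Hence $\E\|\tr_2Y\|_F^2=dN/(N+1)$, and by symmetry
\[
d\,\E\|\rho_i-I/d\|_F^2=\frac{\vartheta^2}{N+1},\qquad i=1,2 .
\]
By Markov's inequality, $\mathcal I(\rho)\ge\vartheta^2/4=\eps$ except with
probability at most $8/(N+1)<0.08$. A tester therefore distinguishes the
ensemble from the product state $I/N$ with advantage at least
$1/3-0.08>1/4$. It must use $\Omega(d^2/\eps)$ copies. Combining the two steps
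proves the lower bound. \qed

\end{document}
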